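# An integral Skolem–Noether theorem for classical groups in every residue characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be the isometry group of a hermitian space over a local division algebra, and let $\mathfrak a$ be a self-dual hereditary order. In odd residue characteristic, Skodlerack gave sufficient conditions for two $G$-conjugate field embeddings normalising $\mathfrak a$ to be conjugate under $G\cap\mathfrak a$. We give a necessary and sufficient condition, valid in every residue characteristic and for products of fields. In residue characteristic 2 a further invariant is needed: a single $G$-class can split into arbitrarily many classes, already in $\mathrm{Sp}_4$. We also settle the case, excluded by Skodlerack, of subfields fixed by the involution. There the remaining obstruction in odd residue characteristic is a discriminant.

## 1. Introduction

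### 1.1 Setting

Let $k$ be a non-Archimedean local field of any characteristic, with residue field $\kappa$ of characteristic $p$. Its normalised valuation $\nu$ is extended to all finite-dimensional division algebras over $k$. Let $D$ be a central division $k$-algebra of index $d$ with a continuous involution $\rho$. Then $d\le2$, and $\rho$ is trivial on $k$ if $d=2$.

Let $(V,h)$ be a non-degenerate $\epsilon$-hermitian right $D$-space of finite dimension, with $\epsilon=\pm1$. Put $A=\operatorname{End}_D(V)$, let $\sigma$ be the adjoint involution, and put $G=\{g\in A:\sigma(g)g=1\}$. Fix a $\sigma$-stable hereditary order $\mathfrak a\subset A$, with lattice chain $\mathcal L$, and put
$$K=G\cap\mathfrak a=G\cap\mathfrak a^\times .$$

Let $E=\prod_jE_j$ be a finite product of finite extensions of $k$, with primitive idempotents $1_j$. Suppose that $E$ carries an involution $x\mapsto\bar x$ extending $\rho|_k$. The involution may be trivial, and $E_0$ denotes its fixed ring. An **embedding** is an injective $k$-algebra homomorphism $\phi:E\to A$ such that

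- $\sigma(\phi(x))=\phi(\bar x)$ for all $x\in E$;
- for each $j$, we have $\phi(1_j)\in\mathfrak a$, and $\phi(E_j^\times)$ normalises $\phi(1_j)\mathfrak a\phi(1_j)$.

If $E$ is a field, the second condition says that $\phi(E)^\times$ normalises $\mathfrak a$. We ask when two embeddings, or their images, are conjugate under $K$.

Call a field $E$ **exceptional** if $d=2$, $f(E/k)$ is even and $e(E/k)$ is odd. In that case let $F\subset E$ be the unramified quadratic extension of $k$, and put $N=2\dim_DV/[E:k]$. Following [BG], two embeddings of an exceptional field are **equivalent** if an element of the normaliser of $\mathfrak a$ in $A^\times$ conjugates $\phi_1(F)$ to $\phi_2(F)$.

### 1.2 Previous results

**Theorem (Skodlerack [S1, Theorem 1.2]).** *Let $p\ne2$, let $E$ be a field, and let $\phi_1,\phi_2$ be $G$-conjugate embeddings.*

1. *If $E$ is not exceptional, or if $N$ is odd and the embeddings are equivalent, then $\phi_1,\phi_2$ are $K$-conjugate.*
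2. *Suppose that $E$ is exceptional, the embeddings are equivalent, the involution of $E$ is non-trivial, and some $k$-automorphism of $E$ is non-trivial on $F$. Then $\phi_1(E),\phi_2(E)$ are $K$-conjugate.*

Further Skolem–Noether and conjugacy theorems, including versions for semisimple strata and characters, are due to Skodlerack–Stevens [SS] for $d=1$ and to Skodlerack [S2] for $d=2$. They assume $p\neq2$, as does the recent work [SY].

Bayer-Fluckiger and First [BF, Theorem 3.1] treat hereditary orders over semilocal principal ideal domains in which 2 is invertible. They prove that rationally isometric unimodular hermitian forms on the same projective module are isometric. See [Ri, FM] for earlier work on local orders. By a standard transfer argument, their theorem implies that for $p\ne2$, conjugacy under both $G$ and $\mathfrak a^\times$ gives conjugacy under $K$. We regard this statement as known.

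For $p=2$, single quadratic and hermitian lattices were classified by O'Meara [O] and Jacobowitz [J]. In particular, unimodular lattices on one quadratic space over a dyadic local field are isometric if and only if they have the same norm group [O, 93:16]. We know of no earlier conjugacy criterion for embeddings when $p=2$.

### 1.3 New results

For an embedding $\phi$ and a lattice $L\in\mathcal L$, define
$$\Gamma_\phi(L)=\text{the additive subgroup of }\operatorname{Hom}_k(E,D)\text{ generated by the maps }x\mapsto h(v,\phi(x)v),\quad v\in L .$$

**Theorem A.** *For every $p$, two embeddings $\phi_1,\phi_2$ are conjugate under $K$ if and only if*

- **(i)** *they are conjugate under $G$;*
- **(ii)** *they are conjugate under $\mathfrak a^\times$;*
- **(iii)** *$\Gamma_{\phi_1}(L)=\Gamma_{\phi_2}(L)$ for all $L\in\mathcal L$.*

*No two of these conditions imply the third.*

By scaling, (iii) need only be checked on one period of the chain. For a field $E$, condition (ii) is an equality of dimensions (Corollary 3.2).

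**Corollary B.** *Let $\phi_1,\phi_2$ be $G$-conjugate embeddings, and put $\mathfrak t=\{a+\bar a:a\in o_E\}$.*

1. *If $1\in\mathfrak t$, then (ii) implies $K$-conjugacy.*
2. *If $E$ is a field, then conjugacy under $\mathfrak a^\times\cap(1+\phi_1(\mathfrak t)\mathfrak a)$ implies $K$-conjugacy.*
3. *Let $E$ be a field. If $E$ is not exceptional, or if $N$ is odd and the embeddings are equivalent, then (iii) is necessary and sufficient for $K$-conjugacy.*

The condition $1\in\mathfrak t$ holds if $p\ne2$. It also holds for $p=2$ if $E/E_0$ is an unramified quadratic field extension. For *every* wildly ramified $E/E_0$, however, part 1 of Skodlerack's theorem fails, and Corollary B(2) is sharp.

**Theorem C.** *Let $p=2$, $D=k$ and $\rho=\mathrm{id}$. Let $E$ be a field such that $E/E_0$ is ramified quadratic, with different $\mathfrak p_E^\delta$. For $G=\mathrm{Sp}_{2[E:k]}(k)$ and a suitable $\mathfrak a$, there is a $G$-class of embeddings that splits into exactly*
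$$1+\lfloor\delta/2\rfloor\ \ge\ 2$$
*$K$-classes. The images of embeddings in different classes are not $K$-conjugate. In Corollary B(2), $\mathfrak t$ cannot be replaced by any larger ideal of $o_{E_0}$.*

For example, $\mathbb Q_2(i)$ gives two classes in $\mathrm{Sp}_4(\mathbb Q_2)$. In $\mathrm{Sp}_4(\mathbb F_2((t)))$ the number of classes is unbounded as $E$ varies.

The next theorem makes part 2 of Skodlerack's theorem an equivalence. It extends that part to $p=2$, and for $p\ne2$ it includes the trivial involution.

**Theorem D.** *Let $E$ be an exceptional field. Assume that $p\ne2$ or that the involution of $E$ is non-trivial. Let $\phi_1,\phi_2$ be $G$-conjugate embeddings. If they are $\mathfrak a^\times$-conjugate, then they are $K$-conjugate. Otherwise, $\phi_1(E)$ and $\phi_2(E)$ are $K$-conjugate if and only if*

- **(a)** *the embeddings are equivalent (this forces $N$ to be even);*
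- **(b)** *some $k$-automorphism of $E$ is non-trivial on $F$;*
- **(c)** *if $\sigma$ induces an orthogonal involution on the centraliser $M_N(E)$ of $\phi_1(E)$, then its discriminant lies in $k^\times E^{\times2}$.*

For $p\ne2$, the necessity of (b) is in [S1]. Condition (c) is new, and Example 6.3 shows that it can be the only one that fails. In the cases not covered by Theorem D, conjugacy of the images is decided by applying Theorem A to the finitely many pairs $(\phi_1\circ\tau,\phi_2)$, where $\tau\in\operatorname{Aut}_k(E)$ commutes with the involution.

As in [S1, Theorem 1.2], our results concern $\sigma$-stable hereditary orders. For dyadic orthogonal and ramified unitary groups, these need not correspond to facets of the Bruhat–Tits building.

## 2. Unimodular forms over hereditary orders

The notation of this section is independent of the rest of the paper. Let $R$ be a complete discrete valuation ring. Let $\mathcal O$ be a hereditary $R$-order in a semisimple algebra, with an $R$-linear involution $a\mapsto\bar a$.

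A *module* is a finitely generated $R$-torsion-free right $\mathcal O$-module. We use three standard facts [Re]: modules are projective, indecomposable modules have local endomorphism rings, and the Krull–Schmidt theorem holds. The dual $X^*=\operatorname{Hom}(X,\mathcal O)$ is a right module via $(\xi a)(x)=\bar a\xi(x)$.

A *form* is a biadditive $\mathcal O$-valued pairing satisfying $f(xa,yb)=\bar af(x,y)b$ and $f(y,x)=\epsilon\overline{f(x,y)}$. A *space* is a module $P$ with a unimodular form, meaning that $x\mapsto f(x,\cdot)$ is an isomorphism $P\to P^*$. The **norm group** $\mathfrak g(f)$ is the additive group generated by the elements $f(x,x)$.

**Theorem 2.1.** *Two unimodular forms $f,f'$ on a module $P$ are isometric if and only if they are isometric over the fraction field of $R$ and $\mathfrak g(f)=\mathfrak g(f')$.*

Over a complete base, this removes the hypothesis $2\in R^\times$ from [BF, Theorem 3.1], at the cost of the norm group. The strategy is O'Meara's [O, §93]: absorb metabolic spaces, then cancel hyperbolic ones.

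For any form $s$ on a module $X$, let $M(X,s)$ be the space $X\oplus X^*$ with the form
$$\big((x,\xi),(y,\eta)\big)\longmapsto s(x,y)+\xi(y)+\epsilon\overline{\eta(x)} .$$
Put $\mathbb H(X)=M(X,0)$.

**Lemma 2.2.**

1. *If $(Q,g)$ is a space and $Q=X\oplus Y$ with $Y=Y^\perp$, then $Q\cong M(X,g|_X)$.*
2. *If $X\oplus X^*\cong X'\oplus X'^*$ as modules, then $\mathbb H(X)\cong\mathbb H(X')$.*

*Proof.* (1) The isomorphism $Q\to Q^*$ maps $Y=Y^\perp$ onto the functionals vanishing on $Y$, that is, onto $X^*$. The map $x+y\mapsto(x,g(y,\cdot)|_X)$ is the required isometry.

(2) The construction $\mathbb H$ is additive, and $\mathbb H(Z)\cong\mathbb H(Z^*)$ by (1). So $\mathbb H(X)$ is determined by the number of indecomposable summands of $X$ in each set of isomorphism classes $\{Z,Z^*\}$. This number is half the corresponding number for $X\oplus X^*$. ∎

For a space $(P,f)$ and a module $X$, let $S_f(X)$ be the additive group of forms on $X$ generated by the pullbacks $j^*f$, for $j\in\operatorname{Hom}(X,P)$. Any homomorphism $X'\to X$ pulls $S_f(X)$ back into $S_f(X')$.

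**Lemma 2.3.** *If $f'$ is a form on $P$ with $\mathfrak g(f')\subset\mathfrak g(f)$, then $f'\in S_f(P)$.*

*Proof.* Any sesquilinear pairing $t$ on $P$ can be written $t(x,y)=f(bx,y)$ with $b\in\operatorname{End}P$. Its symmetrisation $t(x,y)+\epsilon\overline{t(y,x)}$ is the form $(1+b)^*f-f-b^*f$, which lies in $S_f(P)$.

Choose a dual basis, so that $x=\sum_ix_i\xi_i(x)$ for all $x\in P$. Then $f'$ is the sum of a symmetrisation and of the forms $\overline{\xi_i(x)}f'(x_i,x_i)\xi_i(y)$. Write $f'(x_i,x_i)=\sum_l\pm f(z_l,z_l)$. The $i$-th of these forms is then $\sum_l\pm j_l^*f$, where $j_l(x)=z_l\xi_i(x)$. ∎

**Lemma 2.4 (absorption).** *If $s\in S_f(X)$, then $(P,f)\perp M(X,s)\cong(P,f)\perp\mathbb H(X)$.*

*Proof.* Let $t$ be any form on $X$ and let $j\in\operatorname{Hom}(X,P)$. The space $P\perp M(X,t)$ is the orthogonal direct sum of
$$\{(z,0,-f(z,j\,\cdot)):z\in P\}\quad\text{and}\quad\{(jx,x,\xi):x\in X,\ \xi\in X^*\}.$$
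These are isometric to $P$ and $M(X,t+j^*f)$ respectively. So adding $\pm j^*f$ to $t$ does not change the isometry class of $P\perp M(X,t)$. ∎

**Lemma 2.5 (hyperbolic cancellation).** *If $P,P'$ are spaces and $P\perp\mathbb H(Z)\cong P'\perp\mathbb H(Z)$, then $P\cong P'$.*

*Proof.* We may assume that $Z$ is indecomposable. We then have a space $(Q,g)$ with two decompositions
$$Q=P\perp(Y_1\oplus Y_2)=P'\perp(Y_1'\oplus Y_2').$$
Here the $Y_i,Y_i'$ are totally isotropic and indecomposable, and there is a module isomorphism $\iota:Y_1\to Y_1'$. Let $\pi_0,\pi_1,\pi_2$ be the projections onto $P,Y_1,Y_2$. Let $r:Q\to Y_1$ be the projection onto $Y_1'$ in the second decomposition, followed by $\iota^{-1}$.

Call totally isotropic submodules $Y,Y'$ *opposite* if $g$ pairs them perfectly. In that case $Q=(Y\oplus Y')\perp U$ for some $U$, and there are isometries $Y^\perp/Y\cong U\cong Y'^\perp/Y'$. In particular $Y_i^\perp/Y_i\cong P$ and $Y_i'^\perp/Y_i'\cong P'$. It therefore suffices to join some $Y_i$ to $Y_2'$ by a sequence of opposite submodules.

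A totally isotropic $Y$ is opposite to $Y_2$ if $\pi_1|_Y$ is an isomorphism onto $Y_1$. It is opposite to $Y_2'$ if $r|_Y$ is an isomorphism. So we may assume that neither $r|_{Y_1}$ nor $r|_{Y_2}$ is an isomorphism. By indecomposability, every composite $Y_1\to Y_i\xrightarrow{r}Y_1$ is then a non-unit of the local ring $\operatorname{End}Y_1$.

Put $u=\pi_0\iota$. The identity
$$1=r\iota=ru+r\pi_1\iota+r\pi_2\iota$$
shows that $ru$ is a unit. Define $w:Y_1\to Y_2$ by
$$g(wx,y)=g(\pi_2\iota x,\pi_1\iota y)\qquad(x,y\in Y_1),$$
and put $\theta x=x+ux+wx$. Then
$$g(\theta x,\theta y)=g(ux,uy)+g(wx,y)+g(x,wy)=g(\iota x,\iota y)=0 .$$
So $\theta Y_1$ is totally isotropic. Moreover $\pi_1\theta=1$, and $r\theta=r|_{Y_1}+ru+rw$ is a unit. Hence $\theta Y_1$ is opposite to both $Y_2$ and $Y_2'$. ∎

*Proof of Theorem 2.1.* Necessity is clear. Conversely, Lemma 2.3 gives $f'\in S_f(P)$ and $f\in S_{f'}(P)$.

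Let $Q=(P,-f)\perp(P,f')$, and let $Y$ be the intersection of $Q$ with the graph of a rational isometry from $f$ to $f'$. Then $Y=Y^\perp$. The quotient $Q/Y$ is torsion-free, hence projective, so $Q=X\oplus Y$ for some $X$. By Lemma 2.2,
$$Q\cong M(X,s),\qquad s=\mathrm{pr}_2^*f'-\mathrm{pr}_1^*f\in S_f(X).$$
Using the diagonal in the same way, we get $(P,f)\perp(P,-f)\cong M(P,f)$. Two applications of Lemma 2.4 give
$$(P,f)\perp\mathbb H(X)\ \cong\ (P,f)\perp(P,-f)\perp(P,f')\ \cong\ (P,f')\perp\mathbb H(P).$$
As modules, $X\oplus X^*\cong Q\cong P\oplus P^*$. Hence $\mathbb H(X)\cong\mathbb H(P)$ by Lemma 2.2, and Lemma 2.5 gives $f\cong f'$. ∎

## 3. The centraliser of an embedding

The results of this section are essentially those of Broussous–Lemaire [BL, II.3.1] and Broussous–Grabitz [BG]. We prove them in the form we need, for all $p$. Until Lemma 3.3, $E$ is a field, $e=e(E/k)$ and $f=f(E/k)$.

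Index the chain as $L_i\supsetneq L_{i+1}$, with $L_i\mathfrak p_k=L_{i+r}$, and put $\alpha(v)=r^{-1}\sup\{i:v\in L_i\}$. Then
$$\mathfrak a=\{a\in A:\alpha(av)\ge\alpha(v)\text{ for all }v\}.$$
An element $y\in A^\times$ normalises $\mathfrak a$ exactly when $\alpha(yv)=\alpha(v)+s$ for a constant $s$, its *shift*. Shift zero means $y\in\mathfrak a^\times$. Since $y\mathfrak a=\operatorname{rad}(\mathfrak a)^{rs}$, the elements $y$ and $\sigma(y)$ have the same shift.

An embedding $\phi$ makes $V$ a right module over $C=E\otimes_kD$, by $v(x\otimes y)=\phi(x)vy$. We have
$$\alpha(v(x\otimes y))=\alpha(v)+\nu(x)+\nu(y).\tag{1}$$
Indeed, the shifts define continuous homomorphisms from $E^\times$ and $D^\times$ to $\mathbb R$. They vanish on the compact unit groups and agree with $\nu$ on $k^\times$.

If $d=2$, write $D=F\oplus F\Pi$. Here $F/k$ is unramified quadratic with conjugation $l\mapsto\tilde l$, the element $\Pi^2=\varpi$ is a uniformiser of $k$, and $\Pi l=\tilde l\,\Pi$. If $f$ is even, we fix an identification of $F$ with a subfield of $E$.

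**Lemma 3.1.** *There is an idempotent $c\in C$, independent of $\phi$, such that $\Delta=cCc$ is a division algebra and the spaces $W_\phi=Vc$ have the following properties.*

1. *We have $Lc\subset L$ for $L\in\mathcal L$, and $\alpha(wz)=\alpha(w)+\nu(z)$ for $w\in W_\phi$, $z\in\Delta$.*
2. *Restriction is a bijection*
$$\{a\in A:a\phi_1(x)=\phi_2(x)a\text{ for all }x\in E\}\longrightarrow\operatorname{Hom}_\Delta(W_{\phi_1},W_{\phi_2}).$$
*For such $a$ and $s\in\mathbb R$, the inequality $\alpha(av)\ge\alpha(v)+s$ holds on $V$ if and only if it holds on $W_{\phi_1}$.*

*Proof.* Let $\mathfrak c\subset C$ be the subring spanned by the elements $x\otimes y$ with $\nu(x)+\nu(y)\ge0$. By (1), its elements do not decrease $\alpha$, so its units preserve $\alpha$. There are four cases.

*Case 1: $d=1$.* Take $c=1$.

*Case 2: $d=2$ and $ef$ is odd.* Then $C$ is a division algebra, and we take $c=1$. The element $\theta=\pi_E^{(1-e)/2}\otimes\Pi$ is a uniformiser of $C$, and it increases $\alpha$ by $\nu(\theta)$. The valuation ring of $C$ is $(o_E\otimes o_F)[\theta]$, which lies in $\mathfrak c$. This proves the lemma in this case.

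*Case 3: $d=2$, $f$ is odd and $e$ is even.* The field $E'=E\otimes F$ is unramified quadratic over $E$. The square of $\pi_E^{-e/2}\otimes\Pi$ is a unit of $E$, hence a norm from $o_{E'}^\times$. After multiplying by a unit of $E'$, we obtain $\theta\in\mathfrak c$ with $\theta^2=1$ that induces the conjugation of $E'/E$. Thus $\mathfrak c$ contains
$$o_{E'}[\theta]\cong\operatorname{End}_{o_E}(o_{E'})\cong M_2(o_E).$$
In terms of its matrix units, put $c=c_{11}$ and $\zeta=c_{12}+c_{21}$. Put $\ell=0$.

*Case 4: $d=2$ and $f$ is even.* Then $o_E\otimes o_F\cong o_E\times o_E$ lies in $\mathfrak c$. Let $c$ be the idempotent of this ring for which
$$W_\phi=\{v:\phi(l)v=vl\ \text{ for all } l\in F\},\qquad W_\phi\Pi=\{v:\phi(l)v=v\tilde l\ \text{ for all } l\in F\}.\tag{2}$$
Put $\zeta=1\otimes\Pi$ and $\ell=\frac12$.

In Cases 3 and 4 we have $C\cong M_2(E)$, $\Delta\cong E$, $c\in\mathfrak c$ and $\zeta^{-1}c\zeta=1-c$. Therefore
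$$V=W_\phi\oplus W_\phi\zeta,\qquad\alpha(w+w'\zeta)=\min\{\alpha(w),\alpha(w')+\ell\}.\tag{3}$$
The bijection in part 2 is Morita equivalence. The remaining assertions follow from (1) and (3). ∎

So $\alpha$ is a norm on the $\Delta$-space $W_\phi$. Every norm on a finite-dimensional space over a local division algebra has a *splitting basis* [W, Chapter II, §1], that is, a basis $(w_i)$ with
$$\alpha\Big(\sum w_iz_i\Big)=\min_i\big(\alpha(w_i)+\nu(z_i)\big).$$
Define
$$n_\phi(t)=\dim_\kappa\ \{w\in W_\phi:\alpha(w)\ge t\}\big/\{w\in W_\phi:\alpha(w)>t\},$$
and define $n_V$ in the same way using $V$. Up to a fixed factor, $n_\phi(t)$ counts the $w_i$ with $\alpha(w_i)\equiv t$ modulo $\nu(\Delta^\times)$. Hence $n_\phi$ classifies the normed space $W_\phi$.

**Corollary 3.2.** *An element of shift $s$ conjugating $\phi_1$ to $\phi_2$ exists if and only if $n_{\phi_2}(t+s)=n_{\phi_1}(t)$ for all $t$. In particular, (ii) means $n_{\phi_1}=n_{\phi_2}$. If $E$ is not exceptional, (ii) always holds. If $E$ is exceptional, then*
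$$n_V(t)=n_\phi(t)+n_\phi(t+\tfrac12).\tag{4}$$

*Proof.* The first assertion follows from Lemma 3.1(2). The function $n_\phi$ has period $1/e$. In Cases 1 and 2 it equals $n_V$. In the other cases, (3) gives $n_V(t)=n_\phi(t)+n_\phi(t-\ell)$. If $e$ is even, this gives $n_\phi=n_V/2$. If $e$ is odd, we are in the exceptional case and obtain (4). ∎

**Lemma 3.3.** *Let $E$ be a product of fields and $\phi$ an embedding. Let $B$ be the centraliser of $\phi(E)$ in $A$, and put $\mathfrak b=B\cap\mathfrak a$ and $C=E\otimes_kD$. Then $\mathfrak b$ is a hereditary order. There are idempotents $\mathbf e_i\in\mathfrak b$ with sum $1$, lattices $M_i\in\mathcal L$, vectors $w_i\in M_i$ and elements $c_i\in C$ such that*
$$\mathbf e_iV=w_iC,\qquad w_ic_i=w_i,\qquad M_ic_i\subset\mathfrak bw_i .$$

*Proof.* First let $E$ be a field. Lemma 3.1 identifies $\mathfrak b$ with the order in $\operatorname{End}_\Delta(W_\phi)$ preserving the chain of balls of $\alpha$. Such an order is hereditary. Take a splitting basis $(w_i)$ and its coordinate projections $\mathbf e_i$. Put $c_i=c$ and $M_i=\{v:\alpha(v)\ge\alpha(w_i)\}$.

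If $w\in M_ic$, then $w\in W_\phi$ and $\alpha(w)\ge\alpha(w_i)$. So the map sending $w_i$ to $w$ and the other basis vectors to $0$ lies in $\mathfrak b$. Finally, $\mathbf e_iV=w_iC$ because $V=W_\phi C$.

In general, put $V_j=\phi(1_j)V$. Each $L\in\mathcal L$ is the direct sum of the $L\cap V_j$, and $\phi(1_j)\mathfrak a\phi(1_j)$ is the hereditary order of the chain $\{L\cap V_j\}$. The order $\mathfrak b$ is the product of the corresponding centraliser orders. Apply the field case, which did not use the involution, to each $V_j$. If $w_i\in V_j$, choose $M_i\in\mathcal L$ so that $M_i\cap V_j$ is the required ball. Since $c_i\in E_j\otimes D$, we have $M_ic_i=(M_i\cap V_j)c_i$. ∎

## 4. The conjugacy criterion

*Proof of the equivalence in Theorem A.* Elements of $K$ preserve $h$ and every $L\in\mathcal L$. So (i)–(iii) are necessary.

Assume (i) and (ii). Write $\phi=\phi_1$ and
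$$\phi_2=g\phi g^{-1}=u\phi u^{-1},\qquad g\in G,\quad u\in\mathfrak a^\times.$$
Let $B$ and $\mathfrak b$ be as in Lemma 3.3. Both are $\sigma$-stable. Since $g^{-1}u\in B^\times$,
$$s:=\sigma(u)u=\sigma(g^{-1}u)\,(g^{-1}u)\ \in\ B^\times\cap\mathfrak a^\times=\mathfrak b^\times .\tag{5}$$

For a symmetric unit $t\in\mathfrak b^\times$, let $\langle t\rangle$ be the unimodular hermitian form $(b,b')\mapsto\sigma(b)tb'$ on the right module $\mathfrak b$. Write $\mathfrak g(t)$ for its norm group. By (5), $\langle s\rangle$ and $\langle1\rangle$ are rationally isometric. It suffices to prove
$$\mathfrak g(s)=\mathfrak g(1).\tag{6}$$
Indeed, Theorem 2.1, with $R$ the ring of $\rho$-fixed elements of $o_k$, then gives $s=\sigma(b)b$ with $b\in\mathfrak b^\times$. The element $ub^{-1}$ lies in $K$ and conjugates $\phi_1$ to $\phi_2$.

We record two facts about symmetric units $t,t'$ of $\mathfrak b$. First,
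$$y+\sigma(y)\in\mathfrak g(t)\quad\text{for all }y\in\mathfrak b,\tag{7}$$
because $y+\sigma(y)=\sigma(1+b)t(1+b)-t-\sigma(b)tb$ for $b=t^{-1}y$. Second, $t'\in\mathfrak g(t)$ implies $\mathfrak g(t')\subset\mathfrak g(t)$, because $\mathfrak g(t)$ is stable under $z\mapsto\sigma(b)zb$.

Put $h_t(v,w)=h(v,tw)$ and $q^t_v(x)=h_t(v,\phi(x)v)$. Let $\Gamma^t(L)$ be the group generated by the $q_v^t$ with $v\in L$. Since $uL=L$, we have
$$\Gamma^1(L)=\Gamma_{\phi_1}(L),\qquad\Gamma^s(L)=\Gamma_{\phi_2}(L).$$
So (iii) implies (6) once we prove the following claim.

**Claim.** *If $\Gamma^{t'}(L)\subset\Gamma^t(L)$ for all $L\in\mathcal L$, then $t'\in\mathfrak g(t)$.*

Take the data of Lemma 3.3 and fix $i$. By hypothesis, $q^{t'}_{w_i}=\sum_l\pm q^t_{v_l}$ with $v_l\in M_i$. For every $v\in V$,
$$h_t\big(v(x\otimes y),v(x'\otimes y')\big)=\rho(y)\,q^t_v(\bar xx')\,y',$$
and likewise for $t'$. By biadditivity,
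$$h_{t'}(w_i\xi,w_i\xi')=\sum_l\pm h_t(v_l\xi,v_l\xi')\qquad\text{for all }\xi,\xi'\in C.$$
Replace $\xi,\xi'$ by $c_i\xi,c_i\xi'$, and write $v_lc_i=b_lw_i$ with $b_l\in\mathfrak b$. We obtain
$$h_{t'}(w_i\xi,w_i\xi')=\sum_l\pm h_t(b_lw_i\xi,b_lw_i\xi').$$
Since $w_iC=\mathbf e_iV$ and $h$ is non-degenerate, this says that
$$\sigma(\mathbf e_i)t'\mathbf e_i=\sum_l\pm\,\sigma(b_l\mathbf e_i)\,t\,(b_l\mathbf e_i)\in\mathfrak g(t).$$
Finally, $t'=\sum_i\sigma(\mathbf e_i)t'\mathbf e_i+y+\sigma(y)$ with $y=\sum_{i<j}\sigma(\mathbf e_i)t'\mathbf e_j\in\mathfrak b$. The claim follows from (7). ∎

The independence of (i)–(iii) is shown in §5 and Example 6.3.

*Proof of Corollary B(1) and (2).* Keep the notation above. By (7), equality (6) holds as soon as $s-1=y+\sigma(y)$ for some $y\in\mathfrak b$.

For (1), choose $a\in o_E$ with $a+\bar a=1$ and take $y=\phi(a)(s-1)$.

For (2), let $a+\bar a$ generate the ideal $\mathfrak t$ of $o_{E_0}$, with $a\in o_E$. The ideal $\phi(a+\bar a)\mathfrak a$ is two-sided and $\sigma$-stable. We may take $u\equiv1$ modulo this ideal, and then $s\equiv1$ as well. If $\mathfrak t=0$, then $s=1$. Otherwise $z=\phi(a+\bar a)^{-1}(s-1)$ is a symmetric element of $\mathfrak b$, and we take $y=\phi(a)z$. ∎

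Corollary B(3) follows from Theorem A, Corollary 3.2 and Lemma 6.1 below, which together show that (ii) is automatic under its hypotheses.

## 5. Wild ramification: proof of Theorem C

We have $\mathfrak t=\operatorname{Tr}_{E/E_0}(o_E)=\mathfrak p_{E_0}^m$, where $m=\lfloor\delta/2\rfloor$ [Se, V, §3]. Since the ramification is wild, $m\ge1$.

**Construction.** Let $\pi$ be a uniformiser of $E$. Define $E_0$-linear maps $\mu:E\to E_0$ and $T:E\to E$ by
$$\mu(a+b\pi)=b,\qquad T(a+b\pi)=b\pi\qquad(a,b\in E_0).$$
The map $T$ preserves every $\mathfrak p_E^i$. For $x=a+b\pi$ and $x'=a'+b'\pi$,
$$\mu(\bar x\,Tx')+\mu(\overline{Tx}\,x')=ab'-ba'=\mu(\bar xx').\tag{8}$$
Put $\lambda=\lambda_0\circ\mu$, where $\lambda_0:E_0\to k$ is any non-zero $k$-linear map. On $V=E^2$, define hermitian forms
$$H_\gamma\big((x,y),(x',y')\big)=\gamma\bar xx'+\bar xy'+\bar yx'\qquad(\gamma\in o_{E_0}).$$
The form $h=\lambda\circ H_0$ is non-degenerate. It is alternating because $\lambda(E_0)=0$.

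Let $\mathfrak a$ be the order of the chain $L_i=\mathfrak p_E^i\oplus\mathfrak p_E^i$. The $h$-dual of $L_i$ is $\mathfrak dL_{-i}$, where $\mathfrak d$ is the largest fractional ideal of $E$ with $\lambda(\mathfrak d)\subset o_k$. So $\mathfrak a$ is $\sigma$-stable, and scalar multiplication defines an embedding $\phi$.

Put $u_\gamma(x,y)=(x,y+\gamma Tx)$. Then $u_\gamma\in\mathfrak a^\times\cap(1+\phi(\gamma)\mathfrak a)$, and (8) gives
$$h(u_\gamma v,u_\gamma v')=\lambda(H_\gamma(v,v')).$$
Hence $\phi_\gamma=u_\gamma\phi u_\gamma^{-1}$ is an embedding. Choose $a\in E$ with $a+\bar a=\gamma$. The $E$-linear map $y_\gamma:(x,y)\mapsto(x,y+ax)$ is an isometry from $H_\gamma$ to $H_0$. So $u_\gamma y_\gamma^{-1}$ lies in $G$ and conjugates $\phi$ to $\phi_\gamma$.

**The invariant.** By Corollary 3.2, every embedding has the form $\psi=u\phi u^{-1}$ with $u\in\mathfrak a^\times$. If $\psi$ is $G$-conjugate to $\phi$, then (5) shows that $H(v,v')=H_0(v,\sigma(u)uv')$ is a unimodular hermitian form on $L_0=o_E^2$. We have
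$$\Gamma_\psi(L_i)=\{x\mapsto\lambda(zx):z\in(\pi\bar\pi)^i\,\mathfrak g(H)\}.$$
The map $z\mapsto\lambda(z\,\cdot)$ is injective. By Theorem A, the group $\mathfrak g(H)$ is therefore a complete invariant of the $K$-class of $\psi$ within the $G$-class of $\phi$.

Unimodularity gives $\mathfrak t\subset\mathfrak g(H)\subset o_{E_0}$. Also $\mathfrak g(H)$ is stable under multiplication by norms from $o_E$. These norms additively generate $o_{E_0}/\mathfrak t$: they include all $(\pi\bar\pi)^ia^2$ with $i\ge0$ and $a\in o_{E_0}$, and squaring is surjective on the residue field. So $\mathfrak g(H)$ is an ideal containing $\mathfrak t$.

There are $m+1$ such ideals. All of them occur, because $\mathfrak g(H_\gamma)=\gamma o_{E_0}+\mathfrak t$. This gives exactly $m+1$ classes. In particular, (i) and (ii) do not imply (iii).

**Images and sharpness.** Suppose that $\phi_\gamma(E)$ and $\phi_{\gamma'}(E)$ are $K$-conjugate. Then $\Gamma_{\phi_{\gamma'}}(L_0)=\Gamma_{\phi_\gamma}(L_0)\circ\tau$ for some $\tau\in\operatorname{Aut}_k(E)$. One of the groups $\Gamma_{\phi_\gamma}(L_0)$, $\Gamma_{\phi_{\gamma'}}(L_0)$ contains the other, and $\tau$ has finite order. So they are equal, and $\phi_\gamma,\phi_{\gamma'}$ lie in the same class.

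Finally, if $\mathfrak t'\supsetneq\mathfrak t$ is an ideal, take $\gamma\in\mathfrak t'\setminus\mathfrak t$. Then $\phi$ and $\phi_\gamma$ are conjugate under $G$ and under $\mathfrak a^\times\cap(1+\phi(\mathfrak t')\mathfrak a)$, but not under $K$. ∎

## 6. Conjugacy of subfields: proof of Theorem D

Throughout this section $E$ is exceptional, so that $N=\dim_EW_\phi$. Write $n_i=n_{\phi_i}$. The period argument in the next lemma, and the comparison of $W$ with $W\Pi$ that follows it, adapt ideas from [S1].

**Lemma 6.1.** *Let $p$ be arbitrary. If $\phi_1,\phi_2$ are $G$-conjugate and equivalent, and $n_1\ne n_2$, then $n_2(t)=n_1(t+\frac12)$ and $N$ is even.*

*Proof.* By (2), an element realising the equivalence maps $W_{\phi_1}$ to $W_{\phi_2}$ or to $W_{\phi_2}\Pi$. So $n_2(t+s)=n_1(t)$ for some $s$. By Corollary 3.2, some $y$ of shift $s$ conjugates $\phi_1$ to $\phi_2$. Then $\sigma(y)y$ centralises $\phi_1(E)$ and has shift $2s$. Thus $2s$ is a period of $n_1$, while $s$ is not.

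The periods of $n_1$ form a group $j^{-1}\mathbb Z$, with $j$ a positive integer. If $j$ were even, both $n_i$ would have period $\frac12$, and (4) would give $n_1=n_V/2=n_2$. So $j$ is odd and $s\in\frac12+j^{-1}\mathbb Z$. This proves the first assertion.

We may therefore choose $y$ of shift $\frac12$. Let $g\in G$ conjugate $\phi_1$ to $\phi_2$. Then $b=g^{-1}y$ lies in the centraliser $\operatorname{End}_E(W_{\phi_1})$, and $\sigma(b)b=\sigma(y)y\in\varpi\mathfrak b^\times$. Taking determinants gives $2\nu_E(\det b)=e(E/k)N$, where $\nu_E$ is the normalised valuation of $E$. Since $e(E/k)$ is odd, $N$ is even. ∎

The group of automorphisms of $E$ over its maximal unramified subextension has order dividing $e(E/k)$, which is odd. Consequently:

> $(*)$ Every 2-subgroup of $\operatorname{Aut}_k(E)$ is cyclic, and any of its elements that is non-trivial on $F$ generates it.

**Lemma 6.2.** *Assume that $N$ is even, and that $p\ne2$ or the involution of $E$ is non-trivial. Let $\tau\in\operatorname{Aut}_k(E)$ have 2-power order, commute with the involution, and be non-trivial on $F$. Then $\phi\circ\tau$ is $G$-conjugate to $\phi$ if and only if $\phi$ satisfies condition (c) of Theorem D.*

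*Proof.* Multiplying $h$ on the left by a suitable element of $D^\times$, we may assume that $\rho$ is the canonical involution of $D$. This may change $\epsilon$, but it does not change $\sigma$. Thus $\rho(l)=\tilde l$ for $l\in F$, and $\rho(\Pi)=-\Pi$.

*Step 1: a form on $W=W_\phi$.* For $w,w'\in W$ and $l\in F$, (2) gives $\tilde l\,h(w,w')=h(w,w')\bar l$. Hence $h|_W=\Pi^j\beta$ with $\beta$ taking values in $F$. Here $j=0$ if the involution is non-trivial on $F$, and $j=1$ otherwise. The form $\beta$ is non-degenerate, since $V=W\oplus W\Pi$. It satisfies $\beta(w',w)=(-1)^j\epsilon\,\overline{\beta(w,w')}$.

By $(*)$, the involution of $E$ is a power of $\tau$. Since $F\not\subset E^\tau$, we have $E^\tau F=E^\tau\otimes_kF$. Choose a non-zero $k$-linear map $\lambda_0:E^\tau\to k$ and put
$$\lambda=(\lambda_0\otimes\mathrm{id}_F)\circ\operatorname{Tr}_{E/E^\tau F}:E\to F .$$
This map is non-zero and $F$-linear. It commutes with $\tau$, and hence with the involution. The equations
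$$\lambda(H(w,w')x)=\beta(w,\phi(x)w')\qquad(x\in E)$$
therefore define a non-degenerate $(-1)^j\epsilon$-hermitian form $H:W\times W\to E$. Its adjoint involution is the restriction of $\sigma$ to $\operatorname{End}_E(W)$.

*Step 2: translating the condition.* We have $W_{\phi\circ\tau}=W\Pi$. By Lemma 3.1, the elements $g\in A^\times$ conjugating $\phi$ to $\phi\circ\tau$ correspond to the $\tau$-semilinear bijections $S$ of $W$, by $gw=(Sw)\Pi$. Such a $g$ lies in $G$ if and only if $h(gw,gw')=h(w,w')$ for all $w,w'\in W$. Now
$$h(w\Pi,w'\Pi)=-\varpi\,\Pi^j\,\tau(\beta(w,w')).\tag{9}$$
So the condition is $\beta(Sw,Sw')=-\varpi^{-1}\tau(\beta(w,w'))$. By the definition of $H$, this is equivalent to $H(Sw,Sw')=-\varpi^{-1}\tau(H(w,w'))$. Thus $\phi\circ\tau$ is $G$-conjugate to $\phi$ if and only if
$$H\cong-\varpi^{-1}H^\tau,\tag{10}$$
where $H^\tau$ is obtained by applying $\tau$ to a Gram matrix of $H$.

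*Step 3: deciding (10).* Suppose that the involution of $E$ is non-trivial. Then $E/E_0$ is unramified, because $e(E/k)$ is odd. The ratio of the determinants of the two sides of (10) is $\varpi^{-N}\tau(\det H)/\det H$. This is an element of $E_0$ of even valuation, hence a norm. Hermitian and skew-hermitian forms over a local field are classified by dimension and determinant modulo norms. So (10) holds.

Suppose now that the involution is trivial, so that $p\ne2$. If $H$ is alternating, (10) holds.

It remains to treat symmetric $H$. All units of $k$, including $-1$, are squares in $E$. The group $E^\times/E^{\times2}$ is generated by $\varpi$ and a non-square unit, and $\tau$ acts trivially on it. Diagonalising $H$ shows that $H^\tau\cong H$. So (10) says that $H\cong\varpi H$.

As $N$ is even, $H$ and $\varpi H$ have the same determinant modulo squares. Their Hasse invariants differ by the Hilbert symbol $(\varpi,\det H)_E$, since $(\varpi,\varpi)_E=(\varpi,-1)_E=1$. The kernel of $(\varpi,\cdot)_E$ is $\{1,\varpi\}E^{\times2}=k^\times E^{\times2}$. Since $\det H$ represents the discriminant of the adjoint involution, (10) is equivalent to (c). ∎

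*Proof of Theorem D.* Either $p\ne2$ or $E/E_0$ is unramified quadratic. In both cases $1\in\mathfrak t$, and Corollary B(1) gives the first assertion. Assume from now on that $n_1\ne n_2$.

Let $\tau\in\operatorname{Aut}_k(E)$ commute with the involution. By (2), the function $n_{\phi_1\circ\tau}$ equals $n_1$ if $\tau$ is trivial on $F$, and equals $n_1(\cdot+\frac12)$ otherwise.

Suppose that (a), (b) and (c) hold. Choose a Sylow 2-subgroup of $\operatorname{Aut}_k(E)$ containing the involution. By (b) it maps onto $\operatorname{Gal}(F/k)$, and by $(*)$ it is cyclic. Let $\tau$ be a generator. Lemma 6.1 shows that $N$ is even and $n_{\phi_1\circ\tau}=n_2$. Lemma 6.2 shows that $\phi_1\circ\tau$ is $G$-conjugate to $\phi_1$, hence to $\phi_2$. By Corollary 3.2 and Corollary B(1), $\phi_1\circ\tau$ and $\phi_2$ are $K$-conjugate. So are their images.

Conversely, suppose that the images are $K$-conjugate. Then (a) holds, and $N$ is even by Lemma 6.1. Moreover $\phi_2$ is $K$-conjugate to $\phi_1\circ\tau$ for some $\tau\in\operatorname{Aut}_k(E)$ commuting with the involution. Since $n_1\ne n_2$, this $\tau$ is non-trivial on $F$, which gives (b).

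The embedding $\phi_1\circ\tau$ is $G$-conjugate to $\phi_1$, and hence so is $\phi_1\circ\tau^i$ for every $i$. Some odd power of $\tau$ has 2-power order. Applying Lemma 6.2 to this power gives (c). ∎

**Example 6.3.** Let $p\ne2$, let $\rho$ be the canonical involution, and let $E=F$ with the trivial involution. Take
$$V=D^6,\qquad h=\langle\Pi a_1,\dots,\Pi a_6\rangle\quad(a_i\in o_F^\times),\qquad\mathfrak a=M_6(o_D).$$
For $I\subset\{1,\dots,6\}$, let $\phi_I(l)$ be the diagonal matrix with entry $l$ at $i\in I$ and entry $\tilde l$ at $i\notin I$. This is an embedding.

Let $(v_i)$ be the standard basis, and index the chain so that $\alpha(v_i)=0$. The space $W_{\phi_I}$ has the splitting basis consisting of $v_i$ for $i\in I$ and $v_i\Pi$ for $i\notin I$. So
$$n_{\phi_I}(0)=2|I|,\qquad n_{\phi_I}(\tfrac12)=12-2|I|.$$
By the calculation (9), the form $H_I=\Pi^{-1}h|_{W_{\phi_I}}$ satisfies
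$$H_I\cong\langle a_i\rangle_{i\in I}\perp\varpi\langle a_i\rangle_{i\notin I}.$$
By Lemma 3.1(2), $\phi_I$ and $\phi_J$ are $G$-conjugate exactly when $H_I\cong H_J$. The group $\Gamma_{\phi_I}(L)$ is a sum over $i$ of groups that depend only on $L$, on $a_i$, and on whether $i\in I$. Let $\eta\in o_F^\times$ be a non-square.

1. Take $(a_i)=(\eta,1,1,1,1,1)$, $I=\{1,2\}$ and $J=\{1,2,3,4\}$. Since $\langle1,1\rangle$ is hyperbolic over $F$, condition (i) holds. Condition (iii) holds by the description of $\Gamma$, while (ii) fails. The functions $n_{\phi_I}$ and $n_{\phi_J}$ are translates, so (a) holds, and (b) is clear. But the discriminant is $\eta\notin k^\times F^{\times2}$. By Theorem D, the fields $\phi_I(F)$ and $\phi_J(F)$ are not $K$-conjugate. So part 2 of Skodlerack's theorem becomes false if its hypothesis on the involution is simply deleted.

2. Take $(a_i)=(\eta,\eta,\eta,1,1,1)$, $I=\{1,2,4\}$ and $J=\{1,4,5\}$. Then (ii) and (iii) hold. The first residue forms of $H_I$ and $H_J$ are $\langle\eta,\eta,1\rangle$ and $\langle\eta,1,1\rangle$, which have the same dimension and different determinants. By Springer's theorem $H_I\not\cong H_J$, so (i) fails.

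Together with §5, these examples prove the last sentence of Theorem A.
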